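\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Twisted K\"ahler Metrics with a Large Negative Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}

\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\del}}
\newcommand{\ddb}{i\del\dbar}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
We study the twisted constant scalar curvature equation when the twisting form is large and negative. We show that a solution of the $J$-equation deforms to a solution of this equation for every size of the twist outside a set of finite measure, and that our bound for this set is optimal for such deformations. In particular, on every compact K\"ahler manifold the equation $(\omega+\ddb\phi)^n=e^{f-t\phi}\omega^n$ is solvable for all real $t$ outside a set of finite measure. This extends theorems of Hashimoto and Zeng on positive twists.
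\end{abstract}

\maketitle

\section{Introduction}

Twisted versions of the constant scalar curvature K\"ahler (cscK) equation appeared in the work of Fine \cite{Fine} and Song-Tian \cite{ST} on fibrations, and they underlie Chen's continuity method \cite{Chen}. Throughout, $M$ is a compact connected K\"ahler manifold of dimension $n$.

\begin{defn}
Let $\alpha$ be a closed real $(1,1)$-form. A K\"ahler metric $\omega$ is \emph{$\alpha$-twisted cscK} if $S(\omega)-\Lambda_\omega\alpha$ is constant, where $S$ is the scalar curvature and $\Lambda_\omega$ is the trace.
\end{defn}

These metrics are the critical points of the twisted Mabuchi energy. For $\alpha\geq0$ this energy is geodesically convex \cite{BB}, and the existence theory is well developed \cite{CC}. For negative $\alpha$ convexity fails and far less is known. We fix a closed real $(1,1)$-form $\eta$ and a K\"ahler form $\chi$, and consider the twists $\eta-t\chi$, that is, the equation
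\begin{equation}\label{eq:main}
S(\omega_t)-\Lambda_{\omega_t}\eta+t\Lambda_{\omega_t}\chi=\text{const}.
\end{equation}
If solutions converge smoothly to a metric $\omega$ as $|t|\to\infty$, then $\omega$ solves the $J$-equation $\Lambda_\omega\chi=\text{const}$. Chen \cite{Chen} asked about the converse when $\eta=0$ and $t\to-\infty$. It was proved by Hashimoto \cite{Has}, and for $\chi=\omega$ also by Zeng \cite{Zeng}. The following theorem treats the opposite end $t\to+\infty$ as well.

\begin{thm}\label{thm:main}
Suppose that $\omega$ is a K\"ahler metric with $\Lambda_\omega\chi$ constant. There is a closed set $E\subset\R$, bounded below and satisfying
\begin{equation}\label{eq:flat}
\big|E\cap[R,\infty)\big|=O(R^{-N})\quad\text{for every }N,
\end{equation}
such that \eqref{eq:main} has a solution $\omega_t\in[\omega]$ for each $t\notin E$, and $\omega_t\to\omega$ smoothly as $|t|\to\infty$. For positive $t\notin E$ the metric $\omega_t$ is a non-degenerate critical point of the twisted Mabuchi energy, with Morse index between $C^{-1}t^n$ and $Ct^n$.
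\end{thm}

The K\"ahler classes which contain such an $\omega$ were characterized numerically by G.~Chen \cite{GChen} and Song \cite{Song}. We may always take $\chi=\omega$. With $\eta=\Ric(\omega)-\ddb f$, equation \eqref{eq:main} then reduces to the twisted K\"ahler-Einstein equation $\Ric(\omega_t)=t\omega_t+\eta-t\omega$. In terms of potentials this is Aubin's equation
\begin{equation}\label{eq:MA}
(\omega+\ddb\phi)^n=e^{f-t\phi}\omega^n,\qquad \omega+\ddb\phi>0.
\end{equation}

\begin{cor}\label{cor:MA}
For every K\"ahler metric $\omega$ on $M$ and every smooth function $f$, equation \eqref{eq:MA} has a smooth solution $\phi_t$ for all real $t$ outside a closed set $E$ of finite measure, which satisfies \eqref{eq:flat}. We have $\phi_t=f/t+O(t^{-2})$ in each $C^k$ norm. Moreover $E$ lies within a bounded distance of the spectrum of $-\Delta_\omega$.
\end{cor}

For example, on $\mathbb{CP}^n$ with $\Ric(\omega)=\omega$, every $t$ at distance at least $C(f)$ from the numbers $k(k+n)/(n+1)$, $k\geq0$, is allowed.

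Equation \eqref{eq:MA} was solved for $t<0$ by Aubin \cite{Aubin} and Yau \cite{Yau}. For positive $t$ it can be solved as long as the energy is coercive. Tian \cite{Tian} and Berman \cite{Berman} obtained such a range from the $\alpha$-invariant, and for polarized manifolds Zhang \cite{Zhang} showed that the exact threshold is the $\delta$-invariant. Beyond the threshold there can be whole intervals without solutions. On the blow-up of $\mathbb{CP}^2$ at a point, with $[\omega]=2\pi c_1(M)$ and $f$ the Ricci potential of $\omega$, there are none for $6/7<t<1$ by Sz\'ekelyhidi \cite{Sz}. So ``finite measure'' cannot be replaced by ``measure zero'' in the corollary.

When $n=1$, \eqref{eq:MA} is the mean field equation. After the work of Ding-Jost-Li-Wang \cite{DJLW}, Chen-Lin \cite{CL} and Djadli \cite{Dj} it is known to be solvable for all $t$ outside a discrete set. Those arguments depend on a description of bubbling which is special to Riemann surfaces. For $n\geq2$ we do not know of an earlier existence theorem for general data and large $t$, either for \eqref{eq:MA} or for \eqref{eq:main}.

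Our second result shows that the direct analog of the Hashimoto-Zeng theorem is false for negative twists, and that \eqref{eq:flat} cannot be improved.

\begin{thm}\label{thm:gaps}
Let $\omega$ be a round metric on $\mathbb{CP}^1$, and let $\vartheta$ be a positive function with $\vartheta(R)=O(R^{-N})$ for every $N$. There are a smooth function $f$ and a sequence $R_i\to\infty$ such that for $|t-R_i|\leq\vartheta(R_i)$, equation \eqref{eq:MA} has no solution with
\[ \Big\Vert\log\frac{\omega+\ddb\phi}{\omega}\Big\Vert_{C^{12}}\leq1. \]
\end{thm}

For this $f$, any set $E$ as in Theorem~\ref{thm:main} contains all but finitely many of these intervals. Theorem~\ref{thm:gaps} only concerns solutions near $\omega$. We do not decide whether, for $n\geq2$, other solutions exist at all the large exceptional parameters.

The linearization of \eqref{eq:main} degenerates along a sequence of values $t\to+\infty$, so one cannot simply follow a path of solutions. In Section~\ref{sec:linear} we describe these values by a self-adjoint eigenvalue problem. In Section~\ref{sec:approx} we construct approximate solutions to all orders, following Fine \cite{Fine}, Hashimoto \cite{Has} and Zeng \cite{Zeng}, and we show that the nearly resonant parameters form a very small set. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:existence}. The strategy of avoiding resonances, and compensating for a large inverse by a very accurate approximation, is due to Malchiodi-Montenegro \cite{MM}; see also Mahmoudi-Mazzeo-Pacard \cite{MMP}. Section~\ref{sec:gaps} contains the proof of Theorem~\ref{thm:gaps}. It uses the splitting of the spectrum of the sphere by a potential, a phenomenon studied by Weinstein \cite{Wein}.

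We use the following notation. Write $\omega_\phi=\omega+\ddb\phi$, let $\Delta_\phi=\Lambda_{\omega_\phi}\ddb$, and put $\Delta=\Delta_0$. The Sobolev space of real functions with $m$ derivatives in $L^2$ and with \emph{mean zero} against $\omega^n$ is $H^m$, with norm $\Vert\cdot\Vert_m$. The symbol $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$. Constants $c,C>0$ may change from line to line, but never depend on $t$.

\section{The linearized operator}\label{sec:linear}

This section writes \eqref{eq:main} in a form whose linearization is symmetric at every K\"ahler potential, whether or not it is a solution. Define functions $A(\phi)$ and $B(\phi)$ by
\begin{align*}
A(\phi)\,\omega^n&=n\big(\Ric(\omega_\phi)-\eta\big)\wedge\omega_\phi^{n-1}-a\,\omega_\phi^n,\\
B(\phi)\,\omega^n&=n\chi\wedge\omega_\phi^{n-1}-b\,\omega_\phi^n,
\end{align*}
where $a,b$ are the cohomological constants for which both functions have mean zero. The metric $\omega_\phi$ solves \eqref{eq:main} if and only if
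\[ P_t(\phi):=A(\phi)+tB(\phi)=0. \]
The hypothesis of Theorem~\ref{thm:main} says that $\Lambda_\omega\chi=b$, or equivalently $B(0)=0$. The twisted Mabuchi energy is the functional with differential $v\mapsto-\int_MvP_t(\phi)\,\omega^n$.

Introduce the closed real $(n-1,n-1)$-forms
\begin{align*}
\Theta_\phi&=n(n-1)\big(\Ric(\omega_\phi)-\eta\big)\wedge\omega_\phi^{n-2}-na\,\omega_\phi^{n-1},\\
\Xi_\phi&=nb\,\omega_\phi^{n-1}-n(n-1)\chi\wedge\omega_\phi^{n-2},
\end{align*}
omitting the terms with $\omega_\phi^{n-2}$ if $n=1$, and the bilinear forms
\begin{align*}
\A_\phi(v,w)&=\int_M\Delta_\phi v\,\Delta_\phi w\;\omega_\phi^n+\int_Mi\del v\wedge\dbar w\wedge\Theta_\phi,\\
\B_\phi(v,w)&=\int_Mi\del v\wedge\dbar w\wedge\Xi_\phi.
\end{align*}

\begin{lem}\label{lem:lin}
The forms $\A_\phi$ and $\B_\phi$ are real and symmetric, and
\[ \int_Mw\,DA_\phi(v)\,\omega^n=-\A_\phi(v,w),\qquad \int_Mw\,DB_\phi(v)\,\omega^n=\B_\phi(v,w). \]
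The operator $DA_\phi$ is elliptic of order four, and the form $\Xi_0$ is strictly positive.
\end{lem}

\begin{proof}
The variation of $\Ric(\omega_\phi)$ in the direction $v$ is $-\ddb\Delta_\phi v$. Therefore
\[ DA_\phi(v)\,\omega^n=-(\Delta_\phi^2v)\,\omega_\phi^n+\ddb v\wedge\Theta_\phi,\qquad DB_\phi(v)\,\omega^n=-\ddb v\wedge\Xi_\phi. \]
Since $\Theta_\phi$ and $\Xi_\phi$ are closed, integration by parts gives the two formulas and the symmetry. At a given point choose coordinates in which $\omega$ is the identity and $\chi$ is diagonal, with entries $\chi_j>0$. Then $b=\sum\chi_j$, and
\[ i\del v\wedge\dbar v\wedge\Xi_0=\sum_j\Big(b-\sum_{l\neq j}\chi_l\Big)|\del_jv|^2\,\omega^n=\sum_j\chi_j|\del_jv|^2\,\omega^n.\qedhere \]
\end{proof}

In particular the Hessian of the twisted Mabuchi energy is $\A_\phi-t\B_\phi$. Let $\lambda_1\leq\lambda_2\leq\cdots$ be the positive eigenvalues of $-\Delta$. By Weyl's law $\lambda_j$ is comparable to $j^{1/n}$.

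\begin{lem}\label{lem:eigen}
There are a ball $U$ about $0$ in the $C^4$ norm and a constant $K>0$ with the following properties, for smooth $\phi,\psi\in U$.
\begin{itemize}
\item[({\it i})] $\B_\phi(v,v)$ is uniformly comparable to $\Vert v\Vert_1^2$. There are numbers $\mu_1(\phi)\leq\mu_2(\phi)\leq\cdots$ and a $\B_\phi$-orthonormal sequence $e_j$, complete in $H^2$, with $\A_\phi(e_j,\cdot)=\mu_j(\phi)\B_\phi(e_j,\cdot)$.
\item[({\it ii})] $C^{-1}\lambda_j\leq\mu_j(\phi)+K\leq C\lambda_j$ for all $j$.
\item[({\it iii})] $\big|\log(\mu_j(\phi)+K)-\log(\mu_j(\psi)+K)\big|\leq C\Vert\phi-\psi\Vert_{C^4}$ for all $j$.
\end{itemize}
\end{lem}

\begin{proof}
For functions of mean zero, $\Vert\Delta v\Vert_{L^2}$ is equivalent to $\Vert v\Vert_2$, and $\Vert\del v\Vert_{L^2}$ is equivalent to $\Vert v\Vert_1$. If $U$ is small, then $\Xi_\phi$ is uniformly positive, $\Theta_\phi$ is bounded, and $\int(\Delta_\phi v)^2\omega_\phi^n$ is comparable to $\Vert v\Vert_2^2$. Choose $K$ with $-K\Xi_\phi\leq\Theta_\phi\leq K\Xi_\phi$ on $U$. Then $\mathcal{Q}_\phi=\A_\phi+K\B_\phi$ is an inner product on $H^2$, uniformly equivalent to the usual one, and $\B_\phi$ is compact and positive definite with respect to it. The spectral theorem gives ({\it i}), together with the formula
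\[ \mu_j(\phi)+K=\min_{\dim W=j}\;\max_{v\in W\setminus\{0\}}\frac{\mathcal{Q}_\phi(v,v)}{\B_\phi(v,v)}. \]
The same min-max for the quotient $\Vert\Delta v\Vert_{L^2}^2/\Vert\del v\Vert_{L^2}^2$ produces $\lambda_j$, which proves ({\it ii}).

The coefficients of both forms depend smoothly on the $4$-jet of $\phi$. Hence $|\mathcal{Q}_\phi-\mathcal{Q}_\psi|\leq C\Vert\phi-\psi\Vert_{C^4}\mathcal{Q}_\psi$ as quadratic forms, and likewise for $\B$. The two Rayleigh quotients therefore differ by a factor of at most $\exp(C\Vert\phi-\psi\Vert_{C^4})$, and ({\it iii}) follows.
\end{proof}

\section{Approximate solutions and resonances}\label{sec:approx}

We now solve the equation up to an error which decays faster than every power of $|t|$, and locate the parameters at which the linearization is close to singular.

\begin{lem}\label{lem:approx}
For large $|t|$ there are smooth functions $\psi_t\in U$ of mean zero such that for every $k$
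\[ \Vert\psi_t\Vert_{C^k}=O(|t|^{-1}),\quad \Vert\del_t\psi_t\Vert_{C^k}=O(t^{-2}),\quad \Vert P_t(\psi_t)\Vert_{C^k}=O(|t|^{-\infty}). \]
\end{lem}

\begin{proof}
Put $s=1/t$, so that the equation is $B(\phi)+sA(\phi)=0$. By Lemma~\ref{lem:lin}, $DB_0$ is a self-adjoint elliptic operator whose kernel consists of the constants. It is therefore invertible on smooth functions of mean zero.

Suppose that $p=\sum_{1\leq j<l}s^j\phi_j$ satisfies
\[ B(p)+sA(p)=s^lr+O(s^{l+1}) \]
in every $C^k$ norm. For $l=1$ this holds with $p=0$, because $B(0)=0$. The function $r$ has mean zero, since the left side does for each $s$. Adding $s^l\phi_l$ to $p$ changes the left side by $s^lDB_0(\phi_l)+O(s^{l+1})$, so we may choose $\phi_l$ of mean zero to cancel $r$.

By Borel's lemma there is a smooth function of $(s,x)$, of mean zero in $x$, whose Taylor series at $s=0$ is $\sum s^j\phi_j$. Its value at $s=1/t$ is the required $\psi_t$.
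\end{proof}

It is convenient to measure the error in all Sobolev norms by a single function.

\begin{lem}\label{lem:delta}
There is a continuous, positive, non-increasing function $\delta(\tau)=O(\tau^{-\infty})$ such that $\Vert P_t(\psi_t)\Vert_m\leq C_m\delta(|t|)^3$ for every $m$.
\end{lem}

\begin{proof}
Each function $\rho_m(\tau)=e^{-\tau}+\sup_{|t|\geq\tau}\Vert P_t(\psi_t)\Vert_m$ is continuous, non-increasing and $O(\tau^{-\infty})$. Choose $\epsilon_m>0$ with $\epsilon_m\rho_m(\tau)\leq2^{-m}\tau^{-m}$, and let $\delta^3=\sum_m\epsilon_m\rho_m$.
\end{proof}

\begin{defn}
A parameter $t$ with $|t|$ large is \emph{resonant} if $|t-\mu_j(\psi_t)|\leq\delta(|t|)$ for some $j$.
\end{defn}

The $\mu_j(\psi_t)$ are continuous in $t$, and tend to infinity with $j$ uniformly in $t$. So resonance is a closed condition. Since $\mu_j>-K$, large negative parameters are never resonant.

\begin{prop}\label{prop:measure}
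For large $R$, the resonant parameters in $[R,2R]$ are covered by at most $CR^n$ intervals of length $12\delta(R)$.
\end{prop}

\begin{proof}
Let $h_j(t)=\log(t+K)-\log(\mu_j(\psi_t)+K)$. For $R\leq t'<t\leq2R$, Lemma~\ref{lem:eigen}~({\it iii}) and Lemma~\ref{lem:approx} give
\[ h_j(t)-h_j(t')\geq\Big(\frac{1}{2R+K}-\frac{C}{R^2}\Big)(t-t')\geq\frac{t-t'}{3R}, \]
where the last step holds for large $R$, independently of $j$. If $t\in[R,2R]$ is resonant because of the index $j$, then $|h_j(t)|\leq2\delta(R)/R$. Any two parameters with this property for the same $j$ are thus at most $12\delta(R)$ apart. Finally such an index has $\mu_j(\psi_t)\leq2R+1$, so $j\leq CR^n$ by Lemma~\ref{lem:eigen}~({\it ii}).
\end{proof}

\section{The existence of twisted metrics}\label{sec:existence}

Here we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:MA}. Let $L_t$ be the linearization of $P_t$ at $\psi_t$, and abbreviate $\delta=\delta(|t|)$.

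\begin{lem}\label{lem:inverse}
If $|t|$ is large and $t$ is not resonant, then $L_t:H^{m+4}\to H^m$ is invertible for each $m\geq0$, and
\[ \Vert L_t^{-1}\Vert\leq C_m|t|^{(m+4)/2}\delta^{-1}. \]
\end{lem}

\begin{proof}
Let $L_tv=g$, and expand $v=\sum v_je_j$ using Lemma~\ref{lem:eigen} at $\psi_t$. Pairing the equation with $e_j$ gives $(t-\mu_j)v_j=\int_Mge_j\,\omega^n$. The functional $w\mapsto\int_Mgw\,\omega^n$ has norm at most $C\Vert g\Vert_0$ with respect to $\B_{\psi_t}$. By Bessel's inequality,
\[ \Vert v\Vert_0^2\leq C\sum v_j^2\leq C\delta^{-2}\sum\Big(\int_Mge_j\,\omega^n\Big)^2\leq C\delta^{-2}\Vert g\Vert_0^2. \]
The coefficients of $DA_{\psi_t}$ and $DB_{\psi_t}$ are bounded in every $C^k$ norm. The first operator is uniformly elliptic of order four, and the second has order two. Elliptic estimates and interpolation yield
\begin{align*}
\Vert v\Vert_{m+4}&\leq C_m\big(\Vert g\Vert_m+|t|\,\Vert v\Vert_{m+2}\big)\\
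&\leq C_m\Vert g\Vert_m+\tfrac12\Vert v\Vert_{m+4}+C_m|t|^{(m+4)/2}\Vert v\Vert_0.
\end{align*}
This proves the bound, and shows that $L_t$ is injective on functions of mean zero. As $L_t$ is elliptic, self-adjoint and annihilates constants, it maps $H^{m+4}$ onto $H^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m\geq n+1$. The Sobolev space of order $m$ is a Banach algebra of H\"older continuous functions. So $A$ and $B$ are smooth maps from a small ball in $H^{m+4}$ to $H^m$, with bounded second derivatives. For non-resonant $t$ with $|t|$ large, consider
\[ \Phi(v)=v-L_t^{-1}P_t(\psi_t+v) \]
on the ball $\Vert v\Vert_{m+4}\leq\delta^{3/2}$. On this ball the linearization of $P_t$ at $\psi_t+v$ differs from $L_t$ by at most $C_m|t|\delta^{3/2}$ in operator norm. Lemmas~\ref{lem:delta} and \ref{lem:inverse} then give
\[ \Vert D\Phi\Vert\leq C_m|t|^{(m+6)/2}\delta^{1/2},\qquad \Vert\Phi(0)\Vert_{m+4}\leq C_m|t|^{(m+4)/2}\delta^2. \]
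Since $\delta=O(|t|^{-\infty})$, there is a $t_m$ such that for $|t|\geq t_m$ these two quantities are at most $\frac12$ and $\frac12\delta^{3/2}$ respectively. Hence $\Phi$ has a unique fixed point in the ball.

Choose a large $t_0\geq t_{n+1}$, and let $E$ be the union of $[-t_0,t_0]$ with the set of resonant parameters. It is closed and bounded below. Summing Proposition~\ref{prop:measure} over the intervals $[2^iR,2^{i+1}R]$ proves \eqref{eq:flat}.

For $t\notin E$ let $v_t$ be the fixed point obtained with $m=n+1$, and put $\omega_t=\omega+\ddb(\psi_t+v_t)$. This solves \eqref{eq:main}, and it is smooth by elliptic regularity. If $m>n+1$ and $|t|\geq t_m$, then the fixed point in $H^{m+4}$ lies in the ball used to define $v_t$, so it equals $v_t$. Therefore $v_t=O(|t|^{-\infty})$ and
\begin{equation}\label{eq:conv}
\omega_t-\omega=O(|t|^{-1})
\end{equation}
in every $C^k$ norm.

Now let $t\notin E$ be positive. For every $j$, non-resonance gives
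\[ \big|\log(t+K)-\log(\mu_j(\psi_t)+K)\big|\geq\frac{\delta}{2(t+K)}. \]
Replacing $\psi_t$ by $\psi_t+v_t$ changes the second logarithm by at most $C\delta^{3/2}$, which is smaller than the right side if $t_0$ is large. So $t$ is not one of the numbers $\mu_j(\psi_t+v_t)$, and the Hessian is non-degenerate. Its index is the number of $j$ with $\mu_j(\psi_t+v_t)<t$. This is comparable to $t^n$ by Lemma~\ref{lem:eigen}~({\it ii}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MA}]
Apply the theorem with $\chi=\omega$ and $\eta=\Ric(\omega)-\ddb f$. Write $\omega_t=\omega_\phi$, and set $F=\log(\omega_\phi^n/\omega^n)-f+t\phi$. Then
\[ \Ric(\omega_\phi)-\eta+t\omega=t\omega_\phi-\ddb F. \]
Taking the trace, \eqref{eq:main} says that $\Delta_\phi F$ is constant, so $F$ is constant. Since $t\neq0$, we can add a constant to $\phi$ to make $F=0$, which is \eqref{eq:MA}. The resulting solution is $\phi_t=t^{-1}\big(f-\log(\omega_t^n/\omega^n)\big)$, so \eqref{eq:conv} gives its expansion.

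For the last statement, note that here $\B_0(v,v)=\Vert\del v\Vert_{L^2}^2$, while $\A_0(v,v)$ differs from $\Vert\Delta v\Vert_{L^2}^2$ by at most $C\B_0(v,v)$. By min-max, $|\mu_j(0)-\lambda_j|\leq C$ for all $j$. If $t$ is resonant because of the index $j$, then $\mu_j(\psi_t)\leq t+1$. As $\Vert\psi_t\Vert_{C^4}\leq C/t$, Lemma~\ref{lem:eigen}~({\it iii}) gives $|\mu_j(\psi_t)-\mu_j(0)|\leq C$, and hence $|t-\lambda_j|\leq C$. The remaining points of $E$ are within $t_0$ of the eigenvalue $0$.
\end{proof}

\section{Gaps on the Riemann sphere}\label{sec:gaps}

It remains to prove Theorem~\ref{thm:gaps}. Scale the round metric so that $-\Delta$ has eigenvalues $k(k+1)$, and let $x=\cos\theta$ be the height function. Call a smooth function \emph{zonal} if it only depends on $x$. If $\phi$ solves \eqref{eq:MA}, then $u=\log(\omega_\phi/\omega)=f-t\phi$ solves
\begin{equation}\label{eq:u}
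\Delta u+t(e^u-1)=h,
\end{equation}
where $h=\Delta f$. Every smooth $h$ of mean zero arises from some $f$.

The plan is to find simple resonances at which the quadratic term of \eqref{eq:u} does not vanish. A tiny change in $h$ then removes all nearby solutions. For small $\epsilon>0$ let
\[ \mathcal{N}=\big\{V\text{ zonal}\;:\;\Vert V-\epsilon(x^2-\tfrac13)\Vert_{C^{10}}<\epsilon^2\big\}. \]

\begin{lem}\label{lem:sphere}
We can fix $\epsilon$ so that the following holds for all $V\in\mathcal{N}$ and all large even $k$. The operator $-\Delta-V$ has a unique eigenvalue $\nu_k(V)$ within $\frac12$ of $k(k+1)$ which has a zonal eigenfunction. This eigenvalue is simple, depends continuously on $V$, and has distance at least $ck^{-2}$ from the rest of the spectrum. For one of its unit eigenfunctions $e$ we have
\[ \int_Me^3\,\omega\geq ck^{-1/2},\qquad \Vert e\Vert_{L^4}^2\leq C\sqrt{\log k}. \]
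\end{lem}

\begin{proof}
Write $\Vert V\Vert$ for the $C^{10}$ norm, so that $\Vert V\Vert\leq C\epsilon$. Let $Y_{lm}$ be the usual orthonormal complex spherical harmonics. For each $m$ the operator preserves the span of the $Y_{lm}$ with $l\geq|m|$. Let $V^m_{kl}$ be the matrix of $V$ on this space. If $|m|\leq k$, then $k(k+1)$ is a simple eigenvalue of $-\Delta$ there, at distance at least $2k$ from the others. By second order perturbation theory \cite{Kato}, the perturbed eigenvalue is
\begin{equation}\label{eq:pert}
\nu_{km}=k(k+1)-V^m_{kk}+\sum_{l\neq k}\frac{(V^m_{kl})^2}{k(k+1)-l(l+1)}+O\big(\Vert V\Vert^3k^{-2}\big).
\end{equation}
We take $\nu_k=\nu_{k0}$. All eigenvalues other than the $\nu_{km}$ are at distance at least $k$ from it, so we have to compare $\nu_{km}$ with $\nu_{k0}$ for $m\neq0$.

Multiplication by $x$ is given by the symmetric tridiagonal matrix $J_m$ with zero diagonal, whose entry in position $(l-1,l)$ is
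\[ a_{lm}=\sqrt{\frac{l^2-m^2}{4l^2-1}}. \]
Expand $V=\sum c_pT_p(x)$ in Chebyshev polynomials. This is the cosine series of $V$ in $\theta$, so $|c_p|\leq C\Vert V\Vert(1+p)^{-10}$. The entry $T_p(J_m)_{kl}$ has absolute value at most $1$, vanishes if $|k-l|>p$, and only depends on the part of $J_m$ with indices within $p$ of $k$. In particular $|V^m_{k,k\pm j}|\leq C\Vert V\Vert j^{-9}$ for $j\geq1$. The Chebyshev recursion also gives
\begin{equation}\label{eq:cheb}
\Vert T_p(X)-T_p(X')\Vert\leq2p^2\Vert X-X'\Vert
\end{equation}
for self-adjoint contractions $X,X'$.

Suppose first that $|m|\leq k/2$. For $|l-k|\leq k/4$ we have
\[ |a_{lm}-a_{l0}|\leq Cm^2/k^2,\qquad |a_{l+1,m}-a_{lm}|\leq C/k. \]
For $p\leq k/8$ apply \eqref{eq:cheb} to truncations of $J_m$ and $J_0$, and then to two truncations of $J_m$ shifted by $j$. For $p>k/8$ use the trivial bound. Summing over $p$ gives
\begin{equation}\label{eq:entries}
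|V^m_{kk}-V^0_{kk}|\leq C\Vert V\Vert\frac{m^2}{k^2},\qquad |V^m_{k,k+j}-V^m_{k,k-j}|\leq C\Vert V\Vert\frac{j}{k}
\end{equation}
for $1\leq j\leq k/8$. In \eqref{eq:pert} the terms $l=k\pm j$ have denominators $\mp j(2k+1\pm j)$. By \eqref{eq:entries} their sum is $O(\Vert V\Vert^2j^{-9}k^{-2})$. The terms with $|l-k|>k/8$ have denominators of size at least $ck^2$. So the whole sum in \eqref{eq:pert} is $O(\Vert V\Vert^2k^{-2})$.

If $|m|>k/2$, then the first bound in \eqref{eq:entries} is trivial, and the sum in \eqref{eq:pert} is $O(\Vert V\Vert^2k^{-1})$. Thus for all $0<|m|\leq k$,
\[ \nu_{km}-\nu_{k0}=V^0_{kk}-V^m_{kk}+O\big(\Vert V\Vert^2m^2k^{-2}\big). \]
For the function $x^2$ the diagonal entry is $a_{km}^2+a_{k+1,m}^2$, which is smaller than its value at $m=0$ by at least $m^2/(4k^2)$. Applying the first bound in \eqref{eq:entries} to $V-\epsilon(x^2-\frac13)$, we obtain
\[ \nu_{km}-\nu_{k0}\geq\Big(\frac{\epsilon}{4}-C\epsilon^2\Big)\frac{m^2}{k^2}. \]
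For small $\epsilon$ this is the required separation.

Finally, perturbation theory gives a unit eigenfunction $e=Y_{k0}+z$ with $\Vert z\Vert_{L^2}=O(k^{-1})$. The function $(\Delta+k(k+1))z=(k(k+1)-\nu_k-V)e$ is bounded in $L^2$, so $\Vert\nabla z\Vert_{L^2}=O(1)$. The Gagliardo-Nirenberg inequality then gives $\Vert z\Vert_{L^4}^2=O(k^{-1})$. The classical bound $|Y_{k0}|\leq C\min\{k^{1/2},(\sin\theta)^{-1/2}\}$ implies $\Vert Y_{k0}\Vert_{L^4}^2\leq C\sqrt{\log k}$. This proves the bound on $\Vert e\Vert_{L^4}$, and shows that
\[ \int_Me^3\,\omega=\int_MY_{k0}^3\,\omega+O\big(k^{-1}\sqrt{\log k}\big). \]
Up to a fixed constant, $Y_{k0}$ is $\sqrt{2k+1}$ times the Legendre polynomial $\mathrm{P}_k(x)$. For even $k$, Adams' formula for the integral of three Legendre polynomials and Stirling's formula give
\[ \int_{-1}^1\mathrm{P}_k^3\,dx=\frac{2(k!)^3}{(3k+1)!}\left(\frac{(3k/2)!}{((k/2)!)^3}\right)^2\sim\frac{4}{\sqrt3\,\pi k^2}. \]
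Hence $\int_MY_{k0}^3\,\omega\geq ck^{-1/2}$, which completes the proof.
\end{proof}

Let $\mathcal{N}_0$ be the set of functions in $\mathcal{N}$ with mean zero. It is a non-empty open subset of a Fr\'echet space. Let $\mathcal{O}_i$ consist of those $h\in\mathcal{N}_0$ for which there is an $R>i$ such that \eqref{eq:u} has no solution with $\Vert u\Vert_{C^{12}}\leq1$ and $|t-R|\leq\vartheta(R)$.

\begin{prop}\label{prop:dense}
Each $\mathcal{O}_i$ is open and dense in $\mathcal{N}_0$.
\end{prop}

\begin{proof}
Suppose that $h_l\to h$ smoothly, that $t_l$ is bounded, and that $u_l$ are corresponding solutions with $\Vert u_l\Vert_{C^{12}}\leq1$. By elliptic regularity a subsequence converges smoothly to a solution for $h$. This shows that $\mathcal{O}_i$ is open.

To prove density, fix $h\in\mathcal{N}_0$ and an integer $N\geq20$. Write \eqref{eq:u} as $u=\log\big(1+(h-\Delta u)/t\big)$. Solving in powers of $1/t$ and using Borel's lemma, we find zonal functions $\tilde u_t=h/t+O(t^{-2})$, continuous in $t$, which satisfy \eqref{eq:u} up to $O(t^{-\infty})$ in every $C^j$ norm. The potential $V_t=t(e^{\tilde u_t}-1)$ tends to $h$, so it lies in $\mathcal{N}$ for large $t$.

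Let $k$ be large and even. By the intermediate value theorem there is an $R$ with $|R-k(k+1)|\leq1$ and $R=\nu_k(V_R)$. Put $\tilde u=\tilde u_R$ and
\[ L=\Delta+Re^{\tilde u}=\Delta+R+V_R. \]
By Lemma~\ref{lem:sphere} the kernel of $L$ is spanned by a zonal unit function $e$. Below we write $\exp$ for the exponential, to distinguish it from $e$. The other eigenvalues of $L$ have absolute value at least $c/R$, and $\int e^3\omega\geq cR^{-1/4}$. Elliptic estimates give $\Vert e\Vert_{C^j}\leq C_jR^{j/2+1}$. Integrating $Le=0$ shows that the mean value $\bar e$ is $O(R^{-1})$. Define
\[ h'=h-\rho\,(e-\bar e),\qquad \rho=R^{-N}. \]
As $k\to\infty$ we have $h'\to h$ in $C^N$. Since $N$ is arbitrary, it suffices to show that $h'\in\mathcal{O}_i$ for large $k$.

Suppose that $u$ solves \eqref{eq:u} with right side $h'$, where $\Vert u\Vert_{C^{12}}\leq1$ and $|t-R|\leq\vartheta(R)$. Then $v=u-\tilde u$ satisfies
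\begin{equation}\label{eq:v}
\Delta v+R\exp(\tilde u)\big(\exp(v)-1\big)=r,
\end{equation}
where $r=-\rho(e-\bar e)+O(R^{-\infty})$ in $C^{12}$. In particular $\Vert r\Vert_{C^{12}}\leq CR^{-13}$ and $\Vert r\Vert_{L^2}\leq C\rho$.

The second term of \eqref{eq:v} equals $Rgv$, where $g=\int_0^1\exp(\tilde u+\sigma v)\,d\sigma$. Both $g$ and $1/g$ are bounded in $C^{12}$. Hence
\[ \Vert v\Vert_{C^j}\leq CR^{-1}\big(\Vert v\Vert_{C^{j+2}}+R^{-13}\big)\quad\text{for }j\leq10, \]
and six applications of this inequality give $|v|\leq CR^{-6}$.

Now write \eqref{eq:v} as $Lv=r-Q$, with $Q=R\exp(\tilde u)(\exp(v)-1-v)$. Decompose $v=\xi e+w$ with $\xi\in\R$ and $w$ orthogonal to $e$. Then $|\xi|\leq CR^{-6}$ and $|Q|\leq CR^{-5}|v|$. The spectral gap of $L$ gives
\[ \Vert w\Vert_{L^2}\leq CR\Vert Lv\Vert_{L^2}\leq CR\rho+CR^{-4}\big(|\xi|+\Vert w\Vert_{L^2}\big), \]
so that
\begin{equation}\label{eq:w}
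\Vert w\Vert_{L^2}\leq CR\rho+CR^{-4}|\xi|.
\end{equation}
Pairing the equation with $e$ yields
\begin{equation}\label{eq:neg}
\int_MQe\,\omega=\int_Mre\,\omega=-\rho\,(1+o(1))\quad\text{as }k\to\infty.
\end{equation}

On the other hand $|Q-\frac12Rv^2|\leq Cv^2$, because $\tilde u$ and $v$ are $O(R^{-1})$. We also have $\int|e|^3\omega\leq\Vert e\Vert_{L^4}^2\leq C\sqrt{\log R}$ and $|e|\leq CR$. Expanding $v^2$ and using \eqref{eq:w}, we get
\begin{align*}
\int_MQe\,\omega&\geq\big(cR^{3/4}-C\sqrt{\log R}\big)\xi^2-CR^2\big(|\xi|\,\Vert w\Vert_{L^2}+\Vert w\Vert_{L^2}^2\big)\\
&\geq\big(cR^{3/4}-C\sqrt{\log R}\big)\xi^2-CR^{-3}\rho-CR^4\rho^2.
\end{align*}
For large $k$ the first term is non-negative, and the other two are $o(\rho)$. This contradicts \eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
By Proposition~\ref{prop:dense} and the Baire category theorem there is an $h\in\bigcap_i\mathcal{O}_i$. Any $f$ with $\Delta f=h$ has the required property.
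\end{proof}

\end{document}
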